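\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\royal}{\mathcal{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}
\title[Rational $\Gamma_d$-inner functions]{Royal nodes and extremity of rational $\Gamma_d$-inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

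\begin{abstract}
A rational inner function of degree $n$ from the unit disc to the closed symmetrized polydisc $\Ga_d$ either takes all its values in the discriminant hypersurface or meets it $(d-1)n$ times. Suppose that $k$ of these meetings occur on the unit circle. We prove that, if the function is a local extreme point of the set of $\Ga_d$-inner functions, then
\[
2k\ \geq\ (d-1)n+\half d(d-1).
\]
For $d=2$ this is the inequality $2k>n$ of Agler, Lykova and Young. For $d=3$ the bound is exact for every $n\geq2$. For every $d$ the coefficient of $n$ is optimal and the constant term is optimal to within a factor $3/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Finite Blaschke products are the rational self-maps of the closed unit disc $\D^-$ that take the unit circle $\T$ into itself. The spectral Nevanlinna--Pick problem for $d\times d$ matrices, a case of $\mu$-synthesis, calls for their analogs with values in the {\em closed symmetrized polydisc}
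\[
\Ga_d=\pi\big((\D^-)^d\big),\qquad d\geq 2,
\]
where the components of $\pi:\C^d\to\C^d$ are the elementary symmetric polynomials \cite{Co}. The distinguished boundary of $\Ga_d$ is $b\Ga_d=\pi(\T^d)$ \cite{EZ}. An analytic map
\[
h=(s_1,\dots,s_{d-1},p):\D\to\Ga_d
\]
is {\em $\Ga_d$-inner} if almost all its radial limits lie in $b\Ga_d$. If $h$ is also rational then $p$ is a finite Blaschke product, whose degree is called the {\em degree} of $h$.

We use the name {\em royal variety} for the hypersurface
\[
\royal=\{\pi(z): z\in\C^d,\ z_i=z_j \text{ for some } i\neq j\}.
\]
Its intersection with $b\Ga_d$ is the edge of $b\Ga_d$. The {\em royal nodes} of $h$ are the points $\la\in\D^-$ for which $h(\la)\in\royal$; their multiplicities are defined in Section \ref{nodes}. A rational $\Ga_d$-inner function $h$ has {\em type} $(n,k)$ if it has degree $n$, if $h(\D)\not\subset\royal$, and if it has $k$ royal nodes in $\T$, counted with multiplicity.

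For $d=2$, Agler, Lykova and Young \cite[Theorems 1.1 and 1.3]{ALY} proved that a function of type $(n,k)$ has $n$ royal nodes, and that it is an extreme point of the set of rational $\Ga_2$-inner functions exactly when $2k>n$. Alsalhi and Lykova \cite{AL} carried the count, and the necessity of $2k>n$, over to the tetrablock. Keshari, Nayak, Pal and Paul \cite{KNPP} have described the rational inner functions for a family of domains that includes the symmetrized polydiscs, but we know of no earlier result on extreme $\Ga_d$-inner functions for $d\geq3$. A link between extremity and many zeros on the torus also appears, for a different convex set, in work of Knese \cite{Kn}.

The count of royal nodes extends readily to all dimensions.

\begin{theorem}\label{thmA}
A rational $\Ga_d$-inner function of type $(n,k)$ has $(d-1)n$ royal nodes. Functions of type $(n,k)$ exist whenever $0\leq k\leq (d-1)n$.
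\end{theorem}

Extremity is harder, for two reasons. Firstly, the arguments in \cite{ALY,AL} rest on the convexity of the set of inner functions with a given last component. For $d\geq 3$ this convexity is lost: the slices of $b\Ga_3$ on which $p$ is constant are bounded by deltoids. Secondly, two points of $\T$ with a fixed product must move in opposite directions, whereas among three or more points a colliding pair can move together. A royal node in $\T$ therefore imposes a quadratic inequality on perturbations of $h$, as well as linear equations.

We say that $h$ is {\em locally extreme} if, for some $\rho>0$, it is not a convex combination of finitely many $\Ga_d$-inner functions $h'$ such that $0<\|h'-h\|_\infty<\rho$. This notion is used in \cite{DRS} for sets of stable polynomials in one variable. When $d=2$ it is equivalent, by convexity, to extremity in the sense of \cite{ALY}. For all $d$, every extreme point of the convex hull of the $\Ga_d$-inner functions is locally extreme. Our main result is the following.

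\begin{theorem}\label{thmB}
Let $d\geq2$ and $0\leq k\leq(d-1)n$.
\begin{enumerate}
\item[\rm(i)] If a $\Ga_d$-inner function of type $(n,k)$ is locally extreme then
\[
2k\geq (d-1)n+\half d(d-1).
\]
\item[\rm(ii)] There is a locally extreme $\Ga_d$-inner function of type $(n,k)$ whenever $n\geq 3d/2$ and
\[
2k\geq (d-1)n+d(d-1)-\lfloor d^2/4\rfloor.
\]
\item[\rm(iii)] If $d\geq3$ then there is a $\Ga_d$-inner function of type $(n,k)$ that is not locally extreme.
\end{enumerate}
\end{theorem}

Thus, in every dimension, a locally extreme function has more than half of its royal nodes on the circle, and the proportion one half cannot be raised. For $d=2$ both inequalities reduce to $2k>n$. Part (iii) shows that the bidisc is the only case in which the type decides extremity. For the tridisc we can say exactly which types occur.

\begin{corollary}\label{cor3}
A locally extreme $\Ga_3$-inner function of type $(n,k)$ exists if and only if $n+2\leq k\leq 2n$.
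\end{corollary}

The third theorem shows that, under a slightly stronger hypothesis on $k$, the function even lies inside a line segment of inner functions.

\begin{theorem}\label{thmC}
Let $h$ have type $(n,k)$, where $2k<(d-1)(n+1)$. In some real affine space of dimension $(d-1)(n+1)-2k$ through $h$, all functions near $h$ are rational and $\Ga_d$-inner. In particular $h$ is the midpoint of two distinct rational $\Ga_d$-inner functions.
\end{theorem}

We leave two questions open. For $d\geq4$ we do not determine the best constant term in Theorem \ref{thmB}(i); it lies between $\half d(d-1)$ and $d(d-1)-\lfloor d^2/4\rfloor$. Nor do we decide, for $d\geq3$, whether the functions in part (ii) can be convex combinations of distant inner functions.

\section{Properties of $\Ga_d$-inner functions}\label{basic}

To $h=(s_1,\dots,s_{d-1},p)$ we attach the polynomial
\[
P_h(\la,z)=z^d+\sum_{j=1}^{d-1}(-1)^js_j(\la)z^{d-j}+(-1)^dp(\la).
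\]
We usually write $P$ for $P_h$, and we denote the zeros of $P(\la,\cdot)$ by $z_1,\dots,z_d$. On $\T$ they are numbered in any measurable way.

\begin{lemma}\label{innertest}
A bounded analytic map $h:\D\to\C^d$ is $\Ga_d$-inner if and only if $z_1,\dots,z_d\in\T$ for almost all $\la\in\T$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the power sums $\sum_jz_j^m$ are polynomials in $h$. They are bounded by $d$ on $\T$, hence on $\D$. On letting $m\to\infty$ we find that $|z_j|\leq1$ on $\D$.
\end{proof}

Let $\OO$ be the ring of rational functions with no poles in $\D^-$. For a finite Blaschke product $p$ of degree $n$ define
\begin{align*}
K(p)&=\{f\in H^\infty: p\bar f\in H^\infty\},\\
X(p)&=\{q\in(H^\infty)^{d-1}: q_j=p\,\overline{q_{d-j}} \text{ on }\T \text{ for all } j\}.
\end{align*}
On $\T$ we may write $p=\la^n\bar D/D$, where $D$ is a polynomial with no zeros in $\D^-$. Then $f\in K(p)$ if and only if $fD$ is a polynomial of degree at most $n$. Since $X(p)$ is the fixed set of a conjugate-linear involution of $K(p)^{d-1}$,
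\begin{equation}\label{dimX}
K(p)^{d-1}=X(p)\oplus\ii X(p),\qquad \dim_\R X(p)=(d-1)(n+1).
\end{equation}
We give $X(p)$ a Euclidean norm and identify $q$ with $(q,0)$.

Let $\J(p)$ be the set of $\Ga_d$-inner functions with last component $p$, and let $h\in\J(p)$. Since $s_j=p\,\overline{s_{d-j}}$ on $b\Ga_d$, the set $\J(p)$ is a compact subset of $h+X(p)$. Points of $\T$ are extreme in $\D^-$, so any $\Ga_d$-inner functions of which $h$ is a convex combination with positive weights belong to $\J(p)$.

For $q\in X(p)$ the same symmetry shows that
\begin{equation}\label{realform}
F_q(\theta,y)=\ii^{-d}\e^{-\ii dy/2}\,p(\e^{\ii\theta})^{-1/2}\,P_{h+q}(\e^{\ii\theta},\e^{\ii y})
\end{equation}
is real for real $\theta$ and $y$. Hence, for $\la\in\T$, the zeros of $P_{h+q}(\la,\cdot)$ are symmetric with respect to $\T$. In particular a simple zero in $\T$ remains in $\T$ under small changes of $q\in X(p)$ and $\la\in\T$.

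\section{Royal nodes and the royal function}\label{nodes}

In this section $h$ is a rational $\Ga_d$-inner function of degree $n$ such that $h(\D)\not\subset\royal$. Its {\em royal function} is the discriminant
\[
\Delta=\prod_{i<j}(z_i-z_j)^2,
\]
a nonzero element of $\OO$ whose zeros in $\D^-$ are the royal nodes. On $\T$ we have $(z_i-z_j)^2=-z_iz_j|z_i-z_j|^2$, and so
\begin{equation}\label{argDelta}
\Delta=(-1)^{d(d-1)/2}p^{d-1}|\Delta| \quad\text{on }\T.
\end{equation}
It follows that the zeros of $\Delta$ in $\T$ have even order. We count them as in \cite{ALY}.

\begin{definition}
A zero of $\Delta$ of order $m$ has {\em multiplicity} $m$ as a royal node if it lies in $\D$, and multiplicity $m/2$ if it lies in $\T$.
\end{definition}

\begin{proposition}\label{count}
The function $h$ has $(d-1)n$ royal nodes.
\end{proposition}
\begin{proof}
Let $\tau_1,\dots,\tau_k$ be the royal nodes in $\T$. Divide $\Delta$ by $\prod_j(\la-\tau_j)(1-\bar\tau_j\la)$, which equals $\la^k\prod_j|\la-\tau_j|^2$ on $\T$. The quotient has no zeros in $\T$, and by \eqref{argDelta} its winding number is $(d-1)n-k$. This is therefore the number of zeros of $\Delta$ in $\D$.
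\end{proof}

We shall describe a perturbation $q=(q_1,\dots,q_{d-1})$ of $h$ by its effect on the zeros $z_j$. Let $Q=\sum_{j=1}^{d-1}(-1)^jq_jz^{d-j}$, so that $P_{h+tq}=P+tQ$. Wherever $\Delta\neq0$, define the {\em velocities} $v_1,\dots,v_d$ of $q$ by
\begin{equation}\label{vel}
Q=2\ii z\sum_{j=1}^dv_j\prod_{l\neq j}(z-z_l).
\end{equation}
By Lagrange interpolation this is, at each such $\la$, a linear bijection between $q\in\C^{d-1}$ and the vectors $v\in\C^d$ with $\sum_jv_j=0$. We have
\begin{equation}\label{partial}
\frac QP=\sum_j v_j\,\ii\,\frac{z+z_j}{z-z_j}.
\end{equation}
If $z=\e^{\ii y}$ and $z_j=\e^{\ii y_j}$, the right side is $\sum_jv_j\cot\half(y-y_j)$. Hence, at $\la\in\T$, the velocities are real if and only if $Q/P$ is real for $z\in\T$, that is, if and only if $q_j=p\,\overline{q_{d-j}}$ for all $j$.

Define the {\em moments} of $v$ by $\mu_l(v)=\sum_jv_jz_j^l$.

\begin{lemma}\label{moments}
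The velocities of any $q\in K(p)^{d-1}$ have moments in $\OO$. Conversely, let $v_1,\dots,v_d$ be bounded real measurable functions on $\T$ with sum zero, and suppose that $\mu_l(v)\in H^\infty$ for all $l\geq1$. Then they are the velocities of some $q\in X(p)$.
\end{lemma}
\begin{proof}
For large $|z|$, equation \eqref{vel} says that $Q=2\ii P\sum_{l\geq1}\mu_l(v)z^{-l}$. Since $P$ is monic, each $\mu_l(v)$ is a polynomial in $h$ and $q$, and each $q_j$ is a polynomial in $h$ and the moments.
\end{proof}

The Smith normal form yields the following standard fact.

\begin{lemma}\label{smith}
Let $A$ be a square matrix function, analytic near $\sigma$, whose determinant has a zero of order $m$ at $\sigma$. The requirement that $A^{-1}f$ have no pole at $\sigma$ amounts to $m$ linear conditions on a vector function $f$ analytic near $\sigma$.
\end{lemma}

For $q\in K(p)^{d-1}$ there is a unique polynomial $W=\sum_{l<d}W_l(\la)z^l$ with rational coefficients such that
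\[
2\ii\,\frac{\partial P}{\partial z}\,W\equiv \frac Qz \pmod P.
\]
It satisfies $v_j=W(\la,z_j)$. We call $q$ {\em regular} at $\sigma\in\D^-$ if no $W_l$ has a pole at $\sigma$. Multiplication by $\partial P/\partial z$ modulo $P$ has determinant $\pm\Delta$. So the number of linear conditions imposed by regularity at $\sigma$ is at most the order of $\Delta$ at $\sigma$.

Let $V(h)$ be the space of $q\in X(p)$ whose velocities are bounded on $\T$. The next lemma is a form of the classical fact that the adjoint conditions at the singular points of a curve are independent.

\begin{lemma}\label{dimV}
If $h$ has type $(n,k)$ then $V(h)$ has codimension at least $k$ in $X(p)$.
\end{lemma}
\begin{proof}
Let $q\in V(h)+\ii V(h)$ be regular at every point of $\D$ and satisfy $W_1(0)=\dots=W_{d-1}(0)=0$. By Proposition \ref{count} these are at most $(d-1)(n+1)-k$ linear conditions. It suffices to show that they force $q=0$.

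On $\T$ the conjugates $\bar v_j$ are also the velocities of an element of $V(h)+\ii V(h)$, and they have sum zero. Therefore
\[
\sum_j|v_j|^2=\sum_{l=1}^{d-1}W_l\,\mu_l(\bar v)\quad\text{on }\T,
\]
where $\mu_l(\bar v)\in\OO$. The right side is rational, has no poles in $\D$, is bounded on $\T$ and vanishes at $0$. Its mean over $\T$ is thus zero, and so $v=0$.
\end{proof}

\section{Prescribing the number of royal nodes on the circle}\label{construct}

We begin with functions whose royal nodes all lie in $\T$, and then push any chosen set of nodes off the circle.

\begin{definition}
An {\em arrangement} of degrees $n_1,\dots,n_d$ is a list of distinct finite Blaschke products $\phi_1,\dots,\phi_d$ of these degrees, constants being allowed, such that each equation $\phi_i=\phi_j$, $i<j$, has $n_i+n_j$ distinct solutions in $\T$, and no point of $\T$ solves two of these equations. The solutions are called {\em crossings}.
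\end{definition}

Since $\phi_i-\phi_j$ has degree at most $n_i+n_j$, all its zeros are simple. Hence $h_0=\pi(\phi_1,\dots,\phi_d)$ has degree $n=\sum_in_i$, and its royal nodes are the $(d-1)n$ crossings.

We use the co-ordinate $x$ given by $\la=(x-\ii)/(x+\ii)$, in both the domain and the range of $\phi_i$. Finite Blaschke products then become real constants or real rational self-maps of the upper half-plane.

\begin{lemma}\label{example}
Let $0\leq n_1\leq\dots\leq n_d$. For $\epsilon,\delta>0$ let
\[
a_i=\epsilon^{2d^2+2i},\qquad b_i=\epsilon^{2d(d-i)},\qquad
g_i(x)=a_i+\Big(\sum_{l=1}^{n_i}\frac{\delta}{x-l}-b_i\Big)^{-1}.
\]
Let $\epsilon\to0$, and let $\delta=\delta(\epsilon)$ tend to $0$ sufficiently fast. For small $\epsilon$ the $g_i$ form an arrangement. For $i<j$ the crossings of $g_i$ and $g_j$ are the points $x=l+\delta u$, where
\begin{enumerate}
\item[\rm(a)] $1\leq l\leq n_i$ and $u=\pm\epsilon^{i+dj}(1+o(1))$, or
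\item[\rm(b)] $n_i<l\leq n_j$ and $u=b_j^{-1}(1+o(1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $g_i$ are distinct, $g_i$ has degree $n_i$, and it maps the upper half-plane to itself if $n_i>0$. Fix $\epsilon$ and let $\delta\to0$. If $l>n_i$ then $g_i(l+\delta u)\to a_i-1/b_i$. If $l\leq n_i$ then
\[
g_i(l+\delta u)\to f_i(u)=a_i+\frac{u}{1-b_iu}.
\]
The convergence is locally uniform away from the pole of the limit.

Let $i<j$. The equation $f_i=f_j$ reads
\[
(b_j-b_i)u^2=(a_i-a_j)(1-b_iu)(1-b_ju).
\]
It has two simple real roots $\pm\sqrt{a_i/b_j}\,(1+o(1))$, and $\sqrt{a_i/b_j}=\epsilon^{i+dj}$. The equation $f_j=a_i-1/b_i$ has one simple root, which satisfies $1/u=b_j-b_i(1+o(1))$. For small $\epsilon$ all these roots, for all pairs, are distinct. They persist as real roots for small $\delta$, and they give $n_i+n_j$ crossings of $g_i$ and $g_j$. There can be no others.
\end{proof}

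For the rest of the section fix an arrangement with no crossing at $x=\infty$, and take $h=h_0$, $z_i=\phi_i$. If $e$ is a crossing of $\phi_i$ and $\phi_j$, where $i<j$, let $x_e\in\R$ be its position. Put $\sigma_{ie}=1$, $\sigma_{je}=-1$, and $\sigma_{le}=0$ for other $l$.

\begin{lemma}\label{coords}
The velocities of the elements $q$ of $X(p)$ are precisely the functions
\begin{equation}\label{cr}
v_i(x)=c_i+\sum_e\frac{\sigma_{ie}r_e}{x-x_e},\qquad c_i,\,r_e\in\R,\quad \sum_ic_i=0.
\end{equation}
At a crossing $e$, the value of $Q$ at the double zero of $P$ is a fixed nonzero multiple of $r_e$.
\end{lemma}
\begin{proof}
Substitute \eqref{cr} in \eqref{vel}. A crossing $e$ of $\phi_i$ and $\phi_j$ contributes
\[
2\ii z\,r_e\,\frac{\phi_i-\phi_j}{x-x_e}\prod_{l\neq i,j}(z-\phi_l),
\]
which has no poles in $\D^-$. Since the $v_i$ are real on $\T$, we obtain $q\in X(p)$. The map $(c,r)\mapsto q$ is injective, hence onto by \eqref{dimX}. At the double zero over $e$, the displayed term is a nonzero multiple of $r_e$ and all other terms vanish.
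\end{proof}

The following proposition is a version of Brusotti's theorem \cite{Br} that the double points of a real curve can be smoothed independently.

\begin{proposition}\label{smoothing}
For each crossing $e$ there is a smooth real function $m_e$, defined near $0$ in $X(p)$ and vanishing at $0$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For small $q$, the function $h_0+q$ is $\Ga_d$-inner if and only if $m_e(q)\leq0$ for all $e$. It then has type $(n,k)$, where $k$ is the number of $e$ such that $m_e(q)=0$.
\item[\rm(ii)] The derivative of $m_e$ at $0$ is a nonzero multiple of the functional $r_e$.
\item[\rm(iii)] If $e$ is a crossing of $\phi_i$ and $\phi_j$, and $r_e(q)=0$, then
\[
m_e''(0)(q,q)=-C_e\,v_i(x_e)v_j(x_e),
\]
where $C_e>0$ does not depend on $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Near $e$ write $\phi_l(\e^{\ii\theta})=\e^{\ii y_l(\theta)}$ and $u_l=y-y_l(\theta)$, with $y_i=y_j$ at $e$. For a suitable choice of square root in \eqref{realform},
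\[
F_0=A(\theta,y)\,u_iu_j,\qquad A>0,
\]
near the point where $u_i=u_j=0$. Since the crossing is simple, this point is a nondegenerate saddle of $F_0$, and $\partial_y^2F_0>0$ there. For small $q$, the function $F_q$ has a unique critical point nearby. Let $m_e(q)$ be the critical value.

On a fixed small rectangle about the saddle, $F_q$ is strictly convex in $y$, is positive on the top and bottom sides, and attains its minimum $M(\theta)$ over $y$ between them. We have $M''=\det(\operatorname{Hess}F_q)/\partial_y^2F_q<0$ and $\max M=m_e(q)$. There are three cases for the two zeros of $P_{h_0+q}(\e^{\ii\theta},\cdot)$ that are close to the double zero.

If $m_e(q)>0$ then, for some interval of $\theta$, they are not in $\T$. If $m_e(q)<0$ then they are always distinct and in $\T$. If $m_e(q)=0$ then they lie in $\T$ and coincide at exactly one value $\theta'$. Their distance is then comparable to $|\theta-\theta'|$, so that $\e^{\ii\theta'}$ is a royal node of multiplicity one. All zeros outside the rectangles are simple and remain in $\T$. With Lemma \ref{innertest} this proves (i).

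The derivative of a critical value is the value of the perturbation $F_q-F_0$ at the critical point. So (ii) follows from Lemma \ref{coords}. If $r_e=0$ then, by \eqref{partial},
\[
F_{tq}=A\,\big(u_iu_j+2t\,v_i(x_e)u_j+2t\,v_j(x_e)u_i\big)+t\,O(u_i^2+u_j^2).
\]
The critical value is $-4At^2v_i(x_e)v_j(x_e)+O(t^3)$, with $A$ evaluated at the saddle. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion is Proposition \ref{count}. For the second, take any arrangement of total degree $n$ from Lemma \ref{example}. The functionals $r_e$ are independent, so $q\mapsto(m_e(q))_e$ is a submersion at $0$. Choose a small $q$ for which $k$ of the numbers $m_e(q)$ are zero and the others are negative.
\end{proof}

\section{Convex combinations of $\Ga_d$-inner functions}\label{convex}

In this section we prove Theorem \ref{thmC} and Theorem \ref{thmB}(i). The first of these depends on an estimate at a single point of $\T$.

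\begin{lemma}\label{lipschitz}
Let $P$ have distinct zeros $z_1,\dots,z_d\in\T$. Let $Q$ have real velocities such that $|v_i-v_j|\leq C|z_i-z_j|$ for all $i,j$. If $t$ is real and $2Cd^2|t|<1$ then all zeros of $P+tQ$ lie in $\T$.
\end{lemma}
\begin{proof}
Suppose not. By symmetry there is a zero $z\in\D$, and then $Q(z)/P(z)=-1/t$. Put $\rho_j=|z-z_j|$. The imaginary part of \eqref{partial} gives $\sum_jv_j/\rho_j^2=0$.

Let the maximum $L>0$ of the numbers $|v_j|/\rho_j$ occur at the index $i$. For some $j$ we have $v_iv_j<0$ and
\[
\frac{L}{\rho_j}\geq\frac{|v_j|}{\rho_j^2}\geq\frac{|v_i|}{(d-1)\rho_i^2}=\frac{L}{(d-1)\rho_i}.
\]
Hence $|z_i-z_j|\leq\rho_i+\rho_j\leq d\rho_i$, and so $|v_i|\leq|v_i-v_j|\leq Cd\rho_i$. Thus $L\leq Cd$. Now \eqref{partial} gives $1/|t|\leq 2dL\leq2Cd^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $Y$ be the space of $q\in X(p)$ for which all quotients $(v_i-v_j)/(z_i-z_j)$ are bounded on $\T$. The supremum of their moduli is a seminorm on $Y$. By Lemmas \ref{lipschitz} and \ref{innertest}, $h+q$ is $\Ga_d$-inner for all small $q\in Y$.

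The elements of $K(p)^{d-1}$ that are regular at every point of $\T$ form a complex space of dimension at least $(d-1)(n+1)-2k$. Their velocities $W(\la,z_j)$ have bounded difference quotients, and so do the real and imaginary parts of these velocities. This complex space is therefore contained in $Y+\ii Y$. Hence $\dim Y\geq(d-1)(n+1)-2k$.
\end{proof}

For the sharper bound we replace a single segment by several curves whose accelerations cancel.

\begin{proposition}\label{curves}
Let $h$ have type $(n,k)$. Let $q^1,\dots,q^m\in V(h)$ have velocities such that, for some constant $C$,
\begin{equation}\label{cov}
\Big|\sum_\al v_i^\al v_j^\al\Big|\leq C|z_i-z_j|\quad\text{on }\T\quad(i\neq j).
\end{equation}
Then there are smooth curves $\gamma_0,\dots,\gamma_m$ in $\J(p)$, defined near $t=0$, such that
\[
\gamma_\al(0)=h,\qquad \gamma_\al'(0)=q^\al\ \ (\al\geq1),\qquad \sum_{\al=0}^m\gamma_\al''(0)=0.
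\]
\end{proposition}
\begin{proof}
Let $\tau=\e^{\ii\theta_0}$ be a royal node of multiplicity $\nu$. Near $\theta_0$ we can write $z_j=\e^{\ii y_j(\theta)}$, where the $y_j$ are analytic and are real for real $\theta$. This is Rellich's observation \cite{Re}: a Puiseux series whose determinations are all real on both sides of $\theta_0$ contains no fractional powers.

Choose a small closed disc $U\subset\C$, centered at $\theta_0$, in which $\Delta(\e^{\ii\theta})$ has no other zero. Let $A(U)$ be the disc algebra of $U$, and define real Banach spaces
\begin{align*}
B_\tau&=\Big\{\eta\in A(U)^d:\eta\text{ is real on }U\cap\R,\ \sum_j\eta_j=0\Big\},\\
Y_\tau&=\big\{q\in A(U)^{d-1}:q_j=p\,\overline{q_{d-j}}\text{ on }U\cap\R\big\}.
\end{align*}
The formula
\[
\Pi_\tau(\eta)=\pi\big(\e^{\ii(y_1+\eta_1)},\dots,\e^{\ii(y_d+\eta_d)}\big)-h
\]
defines a smooth map $B_\tau\to Y_\tau$. Differentiation of $\prod_j(z-z_j)$ shows that $\Pi_\tau'(0)\eta$ has velocities $-\eta_j/2$. So $\Pi_\tau'(0)$ is injective, and its range $Y_\tau^0$ consists of the $q\in Y_\tau$ whose velocities have no pole at $\theta_0$.

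By \eqref{vel}, the coefficients of $Q/z$ are obtained from $v$ by a $d\times d$ matrix whose determinant is a constant multiple of $\prod_{i<j}(z_i-z_j)$. This has a zero of order $\nu$ at $\theta_0$. By Lemma \ref{smith}, the possible principal parts of $v$ at $\theta_0$ lie in a complex space of dimension $\nu$. For $q\in Y_\tau$ they have real coefficients. Hence $Y_\tau^0$ has real codimension at most $\nu$ in $Y_\tau$.

Now let $\tau$ run over the royal nodes in $\T$. The restriction map $X(p)\to\prod_\tau Y_\tau/Y_\tau^0$ has kernel $V(h)$, and its target has dimension at most $k$. By Lemma \ref{dimV} it is onto. Consequently the map
\[
X(p)\times\prod_\tau B_\tau\to\prod_\tau Y_\tau,\qquad (q,\eta)\mapsto\big(\Pi_\tau(\eta_\tau)-q\big)_\tau,
\]
has a surjective derivative at $0$, whose kernel projects isomorphically onto $V(h)$. By the implicit function theorem its zero set is, near $0$, a manifold tangent to this kernel.

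If $(q,\eta)$ lies on the manifold and is small, then $h+q\in\J(p)$. Indeed, near the nodes the zeros of $P_{h+q}$ are $\e^{\ii(y_j+\eta_j)}$, and elsewhere they are simple and so remain in $\T$. Thus every element of $V(h)$ is the tangent at $h$ of a smooth curve $\gamma$ in $\J(p)$ that has the form $h+\Pi_\tau(\eta(t))$ near each $\tau$.

If $\gamma'(0)$ has velocities $v_j$ then $\eta_j'(0)=-2v_j$. A second differentiation shows that, on $U\cap\R$, the velocities of $\gamma''(0)$ are
\[
-\half\eta_j''(0)+2\sum_{i\neq j}v_iv_j\cot\half(y_j-y_i).
\]
Choose such curves $\gamma_1,\dots,\gamma_m$ with tangents $q^1,\dots,q^m$. By \eqref{cov} the vector $w=\sum_{\al\geq1}\gamma_\al''(0)$ has bounded velocities, so $w\in V(h)$. Take a curve $\gamma$ with tangent $w$ and put $\gamma_0(t)=\gamma(-t^2/2)$.
\end{proof}

The next proposition is the source of the term $\half d(d-1)$. We represent multiplication by functions of a {\em pair} of zeros by analytic matrix functions, much as Agler and McCarthy \cite{AM} represent a distinguished variety by a matrix inner function. We need the matrix Fej\'er--Riesz theorem \cite[Chapter 6]{RR}: a trigonometric matrix polynomial that is positive semidefinite on $\T$, and whose determinant is not identically zero, equals $O^*O$ on $\T$ for a matrix polynomial $O$ that is invertible throughout $\D$.

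\begin{proposition}\label{flows}
Let $h$ have type $(n,k)$, where $2k<(d-1)n+\half d(d-1)$. Then there are finitely many $q^\al\in V(h)$, not all zero, that satisfy \eqref{cov}.
\end{proposition}
\begin{proof}
Let $R=\half d(d-1)$, and index the co-ordinates of $\C^R$ by the unordered pairs $ij$. For a symmetric polynomial $g(z,w)$, let $[g]$ be the vector function $(g(z_i,z_j))_{ij}$ on $\T$. Let $\langle g\rangle$ be the diagonal matrix with the same entries.

Let $B$ be the $R\times R$ matrix whose columns are
\[
\left[\frac{z^aw^b-z^bw^a}{z-w}\right],\qquad 0\leq b<a\leq d-1.
\]
Up to scaling of its rows, $B$ is the second compound of a Vandermonde matrix, so it is invertible except at royal nodes. If we reduce the antisymmetric polynomial $(z-w)g$ modulo $P(\la,z)$ and $P(\la,w)$, we find that $[g]\in B\,\OO^R$ for every symmetric $g$. Hence $\langle g\rangle B=BA_g$ for some matrix $A_g$ over $\OO$.

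The entries of $B^*B$ are symmetric Laurent polynomials in $z_1,\dots,z_d$, hence polynomials in $h$ and $\bar p$. Clear denominators by a power of $|D|^2$ and apply the Fej\'er--Riesz theorem. We obtain $B^*B=O^*O$, where $O$ has entries in $\OO$ and is invertible in $\D$. Then $E=BO^{-1}$ is unitary almost everywhere on $\T$. The matrix
\[
M_g=E^*\langle g\rangle E=OA_gO^{-1}
\]
is rational, has no poles in $\D$ and is bounded on $\T$. So its entries belong to $\OO$.

In particular $\Theta=M_{zw}$ is a rational inner matrix function with determinant $p^{d-1}$. The model space
\[
\mathcal K=H^2(\C^R)\ominus\la\Theta H^2(\C^R)
\]
is therefore contained in $\OO^R$ and has dimension $\deg\det(\la\Theta)=R+(d-1)n$. This exceeds $2k$. The matrix $\Lambda=M_{(z-w)^2}$ has determinant $\Delta$, which has $2k$ zeros in $\T$. By Lemma \ref{smith} there is a nonzero $\psi\in\mathcal K$ such that $\Lambda^{-1}\psi$ is bounded on $\T$. Put $f=E\psi$. Since $f=\langle(z-w)^2\rangle E\Lambda^{-1}\psi$,
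\begin{equation}\label{fsmall}
|f_{ij}|\leq C|z_i-z_j|^2\quad\text{on }\T.
\end{equation}

For $\al=1,\dots,R$ define
\[
u_i^\al=\sum_{j\neq i}\frac{f_{ij}\,\overline{E_{ij,\al}}}{z_i-z_j}.
\]
These functions are bounded, and $\sum_iu_i^\al=0$ by antisymmetry. Let $g_l=(z^l-w^l)/(z-w)$ and let $\mathbf e_\al$ be the $\al$th standard basis vector. Then
\[
\mu_l(u^\al)=\sum_{i<j}\overline{E_{ij,\al}}\,g_l(z_i,z_j)f_{ij}=\mathbf e_\al^*M_{g_l}\psi\in H^\infty.
\]
The conjugate of $1/(z_i-z_j)$ is $-z_iz_j/(z_i-z_j)$, and so
\[
\mu_l(\overline{u^\al})=-\psi^*\,\Theta M_{g_l}\mathbf e_\al.
\]
Since $\psi\perp\la\Theta H^2(\C^R)$, the negative Fourier coefficients of this bounded function vanish. It too belongs to $H^\infty$. By Lemma \ref{moments}, the real and imaginary parts of each $u^\al$ are the velocities of elements of $V(h)$.

Finally, the rows of $E$ are orthonormal. Hence, for $i\neq j$,
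\[
\sum_\al u_i^\al\,\overline{u_j^\al}=-\frac{|f_{ij}|^2}{|z_i-z_j|^2}.
\]
Take real parts. By \eqref{fsmall} our $2R$ elements of $V(h)$ satisfy \eqref{cov}. They are not all zero, because $f\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Let $h$ have type $(n,k)$, where $2k<(d-1)n+\half d(d-1)$. By Hurwitz's theorem, for small $\rho>0$ every $h'\in\J(p)$ with $|h'-h|\leq\rho$ has a type $(n,k')$ with $k'\leq k$. It suffices to show that, for each such $\rho$, the function $h$ lies in the convex hull of the compact set
\[
\Sigma=\{h'\in\J(p):|h'-h|=\rho\}.
\]

If it does not, there is an affine function $\ell$ with $\ell(h)=0$ and $\ell\leq-2\rho^2$ on $\Sigma$. The function $\Phi(h')=\ell(h')+|h'-h|^2$ vanishes at $h$ and is negative on $\Sigma$. Its maximum over $\{h'\in\J(p):|h'-h|\leq\rho\}$ is therefore attained at some $h_*$ with $|h_*-h|<\rho$.

Apply Propositions \ref{flows} and \ref{curves} to $h_*$. Each $\Phi\circ\gamma_\al$ has a local maximum at $0$, and so
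\[
0\geq\sum_\al(\Phi\circ\gamma_\al)''(0)=\Phi'(h_*)\sum_\al\gamma_\al''(0)+2\sum_\al|\gamma_\al'(0)|^2.
\]
The first term on the right is zero and the second is positive. This is a contradiction.
\end{proof}

\section{Local extremity}\label{extremity}

We return to the notation of Section \ref{construct}. To build locally extreme functions we must choose with care which crossings to smooth.

\begin{definition}
Let $S$ be a set of crossings of an arrangement. For vectors $c_1,\dots,c_d$ with sum zero and $r_e$, $e\in S$, in a Euclidean space, put
\[
v_i(x)=c_i+\sum_{e\in S}\frac{\sigma_{ie}r_e}{x-x_e}.
\]
We call $S$ {\em rigid} if the inequalities
\begin{equation}\label{signs}
\langle v_i(x_e),v_j(x_e)\rangle\geq0,
\end{equation}
taken over all pairs $i<j$ and all crossings $e\notin S$ of $\phi_i$ and $\phi_j$, force all the $c_i$ and $r_e$ to vanish.
\end{definition}

Every subset of a rigid set is rigid.

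\begin{proposition}\label{transfer}
If an arrangement of total degree $n$ has a rigid set $S$, then there is a locally extreme function of type $(n,(d-1)n-|S|)$.
\end{proposition}
\begin{proof}
As in the proof of Theorem \ref{thmA}, choose $q_\nu\to0$ in $X(p)$ such that $m_e(q_\nu)<0$ for $e\in S$ and $m_e(q_\nu)=0$ for $e\notin S$. The functions $h_0+q_\nu$ have the required type. Suppose that none of them is locally extreme.

Write $\EE$ for a finite weighted average. Then for each $\nu$ there is a finitely valued random vector $\xi_\nu\in X(p)$ such that
\[
\EE\,\xi_\nu=0,\qquad 0<|\xi_\nu|<1/\nu,\qquad h_0+q_\nu+\xi_\nu\in\J(p).
\]
Let $\beta_\nu=\EE|\xi_\nu|^2$. Fix $e\notin S$ and let $L_\nu=m_e'(q_\nu)$. By Proposition \ref{smoothing}(i) and Taylor's theorem, as $\nu\to\infty$,
\begin{equation}\label{taylor}
0\geq m_e(q_\nu+\xi_\nu)=L_\nu\xi_\nu+\half m_e''(0)(\xi_\nu,\xi_\nu)+o(|\xi_\nu|^2).
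\end{equation}
Averaging gives
\begin{equation}\label{second}
\EE\,m_e''(0)(\xi_\nu,\xi_\nu)\leq o(\beta_\nu).
\end{equation}
Inequality \eqref{taylor} also shows that $L_\nu\xi_\nu\leq C|\xi_\nu|^2$. Since $L_\nu\xi_\nu$ has mean zero, $\EE|L_\nu\xi_\nu|\leq2C\beta_\nu$. As $L_\nu\xi_\nu=O(1/\nu)$, it follows that
\begin{equation}\label{first}
\EE\,(L_\nu\xi_\nu)^2=o(\beta_\nu).
\end{equation}

Along a subsequence, $\beta_\nu^{-1}\EE\,\xi_\nu\otimes\xi_\nu$ converges to a positive semidefinite tensor $\sum_\al q^\al\otimes q^\al$ of trace one. By \eqref{first} and Proposition \ref{smoothing}(ii), $r_e(q^\al)=0$ for all $\al$ and all $e\notin S$. By \eqref{second} and Proposition \ref{smoothing}(iii), the vectors $c_i=(c_i(q^\al))_\al$ and $r_e=(r_e(q^\al))_\al$ satisfy \eqref{signs}. They are not all zero, contrary to the rigidity of $S$.
\end{proof}

\begin{lemma}\label{rigid}
In Lemma \ref{example} suppose that $n_2\geq1$. Let $S$ consist of the crossings of kind {\rm(a)} that have $u<0$ and $l<n_j$. For small $\epsilon$ the set $S$ is rigid.
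\end{lemma}
\begin{proof}
For $e\in S$ let $e^+\notin S$ be the crossing of kind (a) with the same $i,j,l$ and with $u>0$. Put
\[
\ell_e=x_{e^+}-x_e=2\delta\epsilon^{i+dj}(1+o(1)).
\]
For $f\in S$ and any other crossing $e'$, put $\kappa(e',f)=\ell_f/|x_{e'}-x_f|$. Distinct pairs $i<j$ have distinct exponents $i+dj$, and we list $S$ in order of nondecreasing exponent. Lemma \ref{example} gives two facts as $\epsilon\to0$.

Firstly, for distinct $e,f\in S$ we have $\kappa(e^+,f)\to2$ if $f$ has the same $l$ as $e$ and a smaller exponent. In all other cases $\kappa(e^+,f)\to0$.

Secondly, each pair $i<j$ has a crossing $e_{ij}\notin S$ such that $\kappa(e_{ij},f)\to0$ for all $f\in S$. If $n_i<n_j$, take a crossing of kind (b). If $n_i=n_j$ then this degree is positive, and we take a crossing of kind (a) with $l=n_j$. In the latter case any $f\in S$ with the same $l$ belongs to a pair $i'<j'$ with $n_{j'}>n_j$. Then $j'>j$, and so $f$ has a larger exponent.

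Now suppose that \eqref{signs} holds. Let
\[
c=\max_i|c_i|,\qquad t_e=|r_e|/\ell_e,\qquad t=\sum_{e\in S}t_e.
\]
At the crossing $e^+$ the two velocities in \eqref{signs} have the form $Z+A$ and $-Z+B$, where $|Z|=t_e$ and
\[
|A|,\,|B|\leq M:=c+\sum_{f\neq e}\kappa(e^+,f)\,t_f.
\]
Hence $t_e^2\leq2t_eM+M^2$, and so $t_e\leq3M$. By the first fact,
\[
t_e\leq3c+9\sum_{f\text{ before }e}t_f+o(1)\,t.
\]
Induction along the list gives $t\leq Cc+o(1)t$, where $C$ depends only on $|S|$. Thus $t\leq2Cc$ for small $\epsilon$.

By the second fact, at the crossing $e_{ij}$ we have $|v_i-c_i|+|v_j-c_j|=o(1)c$. So \eqref{signs} gives $\langle c_i,c_j\rangle\geq-o(1)c^2$ for all $i<j$. On the other hand, $\sum_ic_i=0$ implies that
\[
\sum_{i<j}\langle c_i,c_j\rangle=-\half\sum_i|c_i|^2\leq-\half c^2.
\]
For small $\epsilon$ it follows that $c=0$, and then $t=0$.
\end{proof}

We can now complete the proof of the main theorem.

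\begin{proof}[Proof of Theorem \ref{thmB}(ii) and Corollary \ref{cor3}]
Let $0\leq n_1\leq\dots\leq n_d$ have sum $n$, with $n_2\geq1$. The pair $i<j$ has $n_i+n_j$ crossings. The set $S$ of Lemma \ref{rigid} contains $n_i$ of them if $n_i<n_j$, and $n_i-1$ of them if $n_i=n_j$. Hence $(d-1)n-2|S|=\chi$, where
\[
\chi=\sum_{i<j}\chi_{ij},\qquad
\chi_{ij}=\begin{cases}n_j-n_i&\text{if }n_i<n_j,\\ 2&\text{if }n_i=n_j.\end{cases}
\]
Apply Proposition \ref{transfer} to the subsets of $S$. We obtain a locally extreme function of type $(n,k)$ whenever
\begin{equation}\label{range}
(d-1)n+\chi\leq2k\leq2(d-1)n.
\end{equation}

For $d=3$, every $n\geq2$ is the sum of one of the triples
\[
(m,m+1,m+1),\quad(m,m+1,m+2),\quad(m+1,m+1,m+2),\qquad m\geq0.
\]
Each has $\chi=4$, so \eqref{range} becomes $n+2\leq k\leq2n$. Conversely, Theorem \ref{thmB}(i) gives $2k\geq2n+3$, that is, $k\geq n+2$. This proves the corollary.

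For general $d$ and $n\geq3d/2$, let $d'=\lfloor d/2\rfloor$ and write $n=dm+r$, where $m\geq1$ and $d'\leq r<d'+d$. Choose $a\in\{d',d'+1\}$ with the parity of $r$, and let $b=(r-a)/2$. Then $b\geq0$ and $a+b\leq d$. Take $a$ of the degrees equal to $m+1$, take $b$ of them equal to $m+2$, and take the rest equal to $m$.

Here $\chi_{ij}=1$ if exactly one of $n_i,n_j$ equals $m+1$, and $\chi_{ij}=2$ otherwise. Therefore
\[
\chi=d(d-1)-a(d-a)\leq d(d-1)-\lfloor d^2/4\rfloor+1.
\]
The hypothesis of (ii) gives $2k\geq(d-1)n+\chi-1$. Since $(d-1)n+\chi$ is even, \eqref{range} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(iii)]
Let $N=(d-1)n-k$ be the required number of royal nodes in $\D$. If $k\leq n$ then $2k\leq(d-1)n$, and the assertion follows from Theorem \ref{thmA} and part (i). We may thus suppose that $N<(d-2)n$. We use induction on $d$.

Let $d=3$. Take an arrangement $\phi_1,\phi_2,\phi_3$ of degrees $0,N,n-N$, and put $s=\phi_1+\phi_2$ and $p_0=\phi_1\phi_2$. After a small rotation of $\phi_1$ we may assume that $s$ is not identically zero. For $0<t<1$ the polynomials
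\[
(z^2-tsz+p_0)(z-\phi_3)
\]
define an open segment of $\Ga_3$-inner functions, with royal functions
\[
(t^2s^2-4p_0)\,(\phi_3^2-ts\phi_3+p_0)^2.
\]
The first factor has $N$ zeros in $\D$, by Rouch\'e's theorem. The function $\phi_3^2-ts\phi_3+p_0$ has degree at most $2n-N$, and for $t=1$ it has $2n-N$ simple zeros in $\T$. After division by $\phi_3p_0^{1/2}$ it is real on $\T$, so these zeros stay in $\T$ for $t$ near $1$. For such $t$ the function has type $(n,k)$, and it is not locally extreme.

Let $d>3$. By induction there is a $\Ga_{d-1}$-inner function of degree $n$, with $N$ royal nodes in $\D$, that is not locally extreme. Let $P$ be its polynomial, and choose $\omega\in\T$ with $P(0,\omega)\neq0$. For $\rho>1$ the function $P(\cdot,\rho\omega)$ has no zeros in $\D$, and so, by Hurwitz's theorem, neither has $P(\cdot,\omega)$.

Passing from $P$ to $(z-\omega)P$ multiplies the royal function by $P(\cdot,\omega)^2$, and therefore yields a $\Ga_d$-inner function of type $(n,k)$. Multiplication by $z-\omega$ is an injective affine map that takes inner functions to inner functions. Hence the new function is not locally extreme.
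\end{proof}

\end{document}
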